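\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\ntr}{\overline{\tr}\,}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\kz}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sine}{\mathrm{Sine}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\prf}{\noindent\textbf{Proof.}\ }
\newcommand{\eprf}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\title{\bf A sharp criterion for random matrix statistics\\
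on quantum graphs with spin-orbit coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much spin-orbit coupling a large quantum graph needs in order
to show the spectral statistics of its symmetry class. The graphs are random and
regular, the vertices do not back-scatter, and the spin rotations may be
deterministic, sparse or weak. For two general classes of rotations we prove that
the eigenphases of the bond $S$-matrix follow the Circular Orthogonal Ensemble
(integer spin) or the Circular Symplectic Ensemble (half-integer spin) if and only
if a spin relaxation gap diverges. The smoothed form factor then converges at all
times. Non-parallel rotations through angles of order $\epsilon$ on $B$ bonds
suffice precisely when $B\epsilon^2\to\infty$. The criterion extends to reducible
representations, whose subspectra become independent.
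\end{abstract}

\section{Introduction}

Kottos and Smilansky \cite{KS} proposed quantum graphs as a testing ground for the
conjecture of Bohigas, Giannoni and Schmit \cite{BGS}, which says that the spectrum
of a classically chaotic system is locally that of a large random matrix. The
conditions under which graphs should obey it are by now well understood, although
largely without proof; see the review \cite{BG}.

Most of the evidence concerns the form factor $K(\tau)$. Its expansion in $\tau$
has been matched with pairs of periodic orbits \cite{BSW,MHBHA}, and the full
function has been derived by supersymmetry \cite{GA}. On the rigorous side, Maltsev
and Osman \cite{MO} obtained the random matrix variance for random regular quantum
graphs in windows containing many more than $B^{2/3}$ levels, where $B$ is the
number of bonds. For adjacency matrices of random regular graphs, universality on
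the scale of single levels was established very recently \cite{HHW,OAI}.

Spin enters through the choice of the ensemble. Bolte and Harrison \cite{BH1,BH2}
placed independent uniformly distributed rotations from a group $\Gamma$ on the
whole graph. For an irreducible spin-$s$ representation they found that a pair of
orbits reconnected at $j$ intersections acquires the weight $(\pm1/(2s+1))^j$.
Together with a conjecture on the contributing diagrams, this reproduces the
relation between the expansions of $K(\tau)$ in the Circular Orthogonal and
Symplectic Ensembles (COE and CSE). Weak coupling was treated by periodic orbit
methods in \cite{NS}, and the subspectra of a reducible representation in
\cite{BLS,JMS}. None of these works proves convergence of the statistics.

Here we replace the assumption of strong, uniformly random and irreducible rotations
by a necessary and sufficient condition. It is the divergence of a gap $\gamma_B$,
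which measures the rate of spin relaxation in units of the level spacing. The
conclusion is convergence of all local statistics, for typical individual graphs and
jointly for all subspectra. The strategy of combining the entropy method of
Backhausz and Szegedy \cite{BS} with the loop equations of Bourgade and Huang
\cite{BoH} is taken from He, Huang and Wang \cite{HHW}. The entropy method cannot
detect a coupling that is weak or confined to $o(B)$ bonds. Our main new tools are a
balance equation for spin, which does detect it, and a bound on return amplitudes
without logarithmic loss, which makes the threshold sharp.

The paper proceeds as follows. Sections~\ref{s:graphs} and~\ref{s:S} introduce the
graphs and their $S$-matrices, and section~\ref{s:ff} the spectral statistics. The
criterion is stated and illustrated in section~\ref{s:crit}. We study spin
relaxation in section~\ref{s:relax} and complete the proof in
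section~\ref{s:corr}. Three lemmas that hold for arbitrary spin rotations are
proved in an appendix.

\section{Graphs}\label{s:graphs}

Fix $d\ge4$. We take $V$ vertices with $d$ ports each, and $B=dV/2$ bonds. A bond
$b$ has two ends $b^-$ and $b^+$, and $\bar e$ denotes the end opposite to $e$. A
wiring is a bijection between ends and ports. We choose it uniformly at random and
identify each end with its port. All limits are taken as $B\to\infty$.

This is the configuration model \cite{Bol}. The number of cycles of any given length
has bounded moments. The graph is simple with probability bounded away from zero,
and on that event it is a uniformly random $d$-regular graph. Our theorem holds with
or without conditioning on this event.

\section{The bond $S$-matrix with spin}\label{s:S}

Let $\Gamma$ be a compact group and $R$ a unitary representation of dimension $n$
that is equivalent to its complex conjugate. A particle of spin $s$ corresponds to
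$\Gamma\subseteq\SU(2)$ and $R=R^s$, with $n=2s+1$. Each bond carries a uniform
phase $\phi_b$ and a rotation $u_b\in\Gamma$, and we write $R_b=R(u_b)$. The law of
$u_b$ may depend on $b$ and $B$, and it may be a point mass. The phases, the
rotations and the wiring are all independent. We denote phase averages by
$\langle\cdot\rangle_\phi$ and full averages by $\E$.

Every vertex scatters with the same unitary $d\times d$ matrix $X$. We assume that
\begin{equation}\label{X}
 X=X^T,\qquad X_{ii}=0,\qquad |X_{ij}|<1 .
\end{equation}
Examples are the symmetric equi-transmitting matrices of \cite{HSW} and, for $d=4$,
an ordinary beam splitter. A consequence of \eqref{X} is that
\begin{equation}\label{three}
 \text{if $a\ne0$, then $a$ and $Xa$ are not both supported on two ports $i,j$,}
\end{equation}
since otherwise $\|Xa\|=|X_{ij}|\,\|a\|$. A state assigns an incoming amplitude
$a(e)\in\kz^n$ to each port. With $\X$ the direct sum of the matrices
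$X\otimes 1_n$, the bond $S$-matrix is
\begin{equation}\label{U}
 U=W\X,\qquad (Wa)(b^\pm)=\ue^{\ui\phi_b}R_b^{\pm1}a(b^\mp).
\end{equation}
This has the form used in \cite{BH2}, with the rotations at the two ends of a bond
combined into one.

Write $R=\bigoplus m_\rho\,\rho$, with $\rho$ irreducible of dimension $n_\rho$. Then
$U=\bigoplus m_\rho U_\rho$. We put $\beta_\rho=1,2,4$ for real, complex and
quaternionic $\rho$, respectively. Let $\cC$ be an antiunitary operator commuting
with $R$ that exchanges conjugate complex constituents, and whose square is $1$ on
the real and $-1$ on the quaternionic ones. Time reversal $\cT=\cC\X$ satisfies
$\cT U\cT^{-1}=U^{-1}$ and $\cT^2=\cC^2$. Hence $U_\rho$ and $U_{\bar\rho}$ have the
same spectrum, and quaternionic sectors show Kramers' degeneracy.

For $|z|<1$ we set
\[
 G=(1-zU)^{-1},\qquad \eta=1-|z|^2,\qquad \delta=(B\eta)^{-1},
\]
so that $\eta GG^*=\eta G^*G=G+G^*-1$. Let $P_J$ be the projection onto the ends of
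a set $J$ of bonds, and $W_J=WP_J$. Opening these bonds means replacing $W$ by
$W^J=W-W_J$. The open graph has
\[
 G^J=(1-zW^J\X)^{-1},\qquad Y^J=P_J\X G^J,\qquad \Sigma^J=zY^JP_J ,
\]
and $\Sigma^J$ is its scattering matrix at the free ports. The resolvent identity
gives
\begin{equation}\label{close}
 P_J\X G=(1-\Sigma^JW_J)^{-1}Y^J,\qquad P_JGP_J=(1-W_J\Sigma^J)^{-1}.
\end{equation}
From $Y^J\X^*=P_J+zY^JW^J$, and from $G^Jv=v+zW^J\X G^Jv$ for $v=P_Jv$, we obtain
the flux relations
\begin{equation}\label{flux}
 \eta\,Y^JY^{J*}=1-\Sigma^J\Sigma^{J*},\qquad
 \eta\|G^Jv\|^2=\|v\|^2-\|\Sigma^Jv\|^2 .
\end{equation}
In particular $\|\Sigma^J\|\le|z|$ by Schwarz's lemma. Since $\Sigma^b$ does not
depend on $\phi_b$, \eqref{close} yields $\langle P_bGP_b\rangle_{\phi_b}=P_b$.
Equivalently, for every arc $I$,
\begin{equation}\label{avg}
 \langle P_b1_I(U)P_b\rangle_{\phi_b}=\frac{|I|}{2\pi}P_b .
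\end{equation}
A common shift of all phases shows that $\ue^{\ui t}U$ has the same law as $U$.
Throughout, $\|\cdot\|$ is the operator norm, $\|\cdot\|_2$ is the Hilbert--Schmidt
norm, and $c,C$ are positive constants independent of $B$ and $z$.

\section{The form factor}\label{s:ff}

After one member of each Kramers pair is removed, $U_\rho$ has $N_\rho$ eigenphases
$\theta_\alpha$. Here $N_\rho=Bn_\rho$ if $\beta_\rho=4$, and $N_\rho=2Bn_\rho$
otherwise. Let $\Xi_\rho$ be the point process formed by the numbers
$\lambda_\alpha=-N_\rho\theta_\alpha/2$, repeated with period $\pi N_\rho$. Its
intensity is $1/\pi$. The local limits of the COE, CUE and CSE with this intensity
are the processes $\Sine_\beta$, $\beta=1,2,4$.

Let $\rho_1,\dots,\rho_l$ be the inequivalent constituents of $R$, with only one
taken from each conjugate pair. We say that $U$ has \emph{random matrix statistics}
if, for every bounded function $\Phi$ that is continuous in the vague topology,
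\begin{equation}\label{RMT}
 \langle\Phi(\Xi_{\rho_1},\dots,\Xi_{\rho_l})\rangle_\phi\longrightarrow
 \E\,\Phi(\Xi_1,\dots,\Xi_l)\quad\text{in probability},
\end{equation}
where the $\Xi_j$ are independent $\Sine_{\beta_{\rho_j}}$ processes. Only the phases
are averaged on the left. Thus \eqref{RMT} is a statement about typical individual
graphs with fixed rotations.

As in \cite{BH2}, the form factor of a sector is
\[
 K_\rho(t/N_\rho)=\frac1{N_\rho}\Bigl\langle\Bigl|\sum_{\alpha=1}^{N_\rho}
 \ue^{\ui t\theta_\alpha}\Bigr|^2\Bigr\rangle_\phi .
\]
Let $K_\beta$ be the limiting form factor of the circular ensemble \cite{Mehta}.
Then \eqref{RMT} implies
\begin{equation}\label{ff}
 \frac1{N_\rho}\sum_{t\ge1}f(t/N_\rho)K_\rho(t/N_\rho)\longrightarrow
 \int_0^\infty f(\tau)K_{\beta_\rho}(\tau)\,d\tau,\qquad f\in C_c(0,\infty),
\end{equation}
in probability. To see this, let $h\in C_c^\infty(0,\infty)$. By Poisson summation,
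$N_\rho^{-1}\sum_{t,\alpha}h(t/N_\rho)\ue^{\ui t\theta_\alpha}$ is a linear statistic
of $\Xi_\rho$ with a fixed Schwartz test function. Different $t$ are orthogonal
under the common phase shift, so its mean square is the left side of \eqref{ff} with
$f=|h|^2$. Its fourth moment is bounded by Lemma~\ref{l:count}. This proves
\eqref{ff} for $f=|h|^2$, and the general case follows because $K_\rho\ge0$.

For $0<\tau<1$ one has $K_1(\tau)=2\tau-\tau\log(1+2\tau)$ and
$K_4(\tau)=\frac\tau2-\frac\tau4\log(1-\tau)$. The relation between the orthogonal
and symplectic expansions proposed in \cite{BH2} is therefore contained in
\eqref{ff}.

\section{The spin contribution to the statistics}\label{s:crit}

Let $\fc$ be the space of matrices that commute with $R(\Gamma)$, and $\fc^\perp$
its Hilbert--Schmidt complement. For irreducible $R$ the latter consists of the
traceless matrices. We define the \emph{relaxation gap} and the \emph{total
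strength} of the coupling by
\begin{equation}\label{gap}
 \gamma_B=\min_{A\in\fc^\perp,\ \|A\|_2=1}\ \sum_b\E\,\|[R_b,A]\|_2^2,\qquad
 g_B=\sum_b\E\,\|R_b-1\|_2^2 ,
\end{equation}
with $\gamma_B=\infty$ if $\fc^\perp=0$. We consider two classes of couplings:
\begin{itemize}
\item[(a)] the laws of the $u_b$ are taken from a fixed finite list, with arbitrary
multiplicities;
\item[(b)] the laws are arbitrary, but $g_B\le C(1+\gamma_B^2)$.
\end{itemize}
Class (a) contains every deterministic assignment of rotations from a fixed finite
set. Condition (b) limits the anisotropy of the coupling. It is automatic when
$\gamma_B\ge c\sqrt B$.

\begin{theorem}\label{main}
Assume \eqref{X} and either {\rm(a)} or {\rm(b)}. Then $U$ has random matrix
statistics if and only if $\gamma_B\to\infty$. In that case the form factors of all
sectors converge as in \eqref{ff}.
\end{theorem}

In particular, when $R=R^s$ is irreducible on $\Gamma$, the divergence of $\gamma_B$
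is equivalent to COE statistics for integer $s$ and to CSE statistics for
half-integer $s$. We describe four cases.

First let the $u_b$ be Haar distributed on a closed subgroup $\Gamma$, as in
\cite{BH2}. Then $\gamma_B=2B$ and the theorem applies. This includes Hamilton's
quaternion group with $s=1/2$, for which CSE statistics were predicted there.

Next let $u_b=\exp(\epsilon_Bv_b)$ with $\epsilon_B\to0$. Suppose that the $v_b$
follow a fixed compactly supported law on $\mathfrak{su}(2)$ that is not
concentrated on a line through the origin. Two non-parallel elements generate
$\mathfrak{su}(2)$, so $\gamma_B\asymp g_B\asymp B\epsilon_B^2$ for each $s>0$.
Random matrix statistics therefore hold exactly when
\[
 B\epsilon_B^2\to\infty .
\]

Sparse couplings are equally effective. Take $s=1/2$ and two fixed non-commuting
elements of $\SU(2)$. Put one on $B_1$ bonds, the other on $B_2$ bonds, and the
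identity elsewhere. Then $\gamma_B\asymp\min(B_1,B_2)$. The statistics are those of
the CSE exactly when both numbers diverge, however slowly.

Finally, irreducibility is not needed. With Haar rotations from the quaternion group
and $s=1$, the spectrum consists of three independent COE spectra. For the binary
tetrahedral group and $s=3/2$ the constituents are a complex conjugate pair, so that
a time-reversal invariant graph of half-integer spin has CUE statistics. Taking
$\Gamma=\SU(2)$ and $R=R^0\oplus R^{1/2}\oplus\dots\oplus R^s$ shows that the spectra
of one and the same graph for different spins are asymptotically independent, both
for Haar rotations and for weak ones with $B\epsilon_B^2\to\infty$.

The theorem has two restrictions. Condition \eqref{X} excludes the
permutation-invariant vertex matrices used in \cite{BH2}, among them the Neumann
matrix. Also, we do not know whether the criterion remains valid outside the classes
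(a) and (b).

\section{Spin relaxation}\label{s:relax}

The gap enters the proof through the following estimate. It says that eigenvectors
with nearby eigenphases carry no spin polarization. Matrices on $\kz^n$ act on
states port by port, and $\psi_\alpha$ denotes an orthonormal eigenbasis of $U$.

\begin{proposition}\label{p:relax}
Assume {\rm(a)} or {\rm(b)}, and let $\gamma=\gamma_B\to\infty$. If $A\in\fc^\perp$
is hermitian with $\|A\|_2=1$, and $I$ is an arc with $|I|\le\gamma^{3/4}/B$, then
\[
 \E\sum_{\theta_\alpha,\theta_{\alpha'}\in I}
 |\psi_\alpha^*A\psi_{\alpha'}|^2\le C\,B|I|\,\gamma^{-1/4}.
\]
\end{proposition}

\prf Define
\[
 \cD Q=\sum_b\E\,(2Q-R_b^{-1}QR_b-R_bQR_b^{-1}).
\]
The quadratic form of $\cD$ is the sum minimized in \eqref{gap}. Hence there is a
hermitian $Q\in\fc^\perp$ with $\cD Q=A$ and $\|Q\|_2\le1/\gamma$. Choose $z$ with
$\eta=\gamma^{3/4}/B$, which tends to zero because $\gamma\le4B$. Put
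\[
 Z=\eta\,\X GAG^*\X^*,\qquad \bar Z=\frac1{2B}\sum_e\E Z_{ee},
\]
where $Z_{ee}$ is the $n\times n$ block at the end $e$.

\step{1. The balance equation.}
Let $\Delta=Q-W^*QW$. This matrix is block diagonal, and its block at $b^\mp$ is
$Q-R_b^{\mp1}QR_b^{\pm1}$. Since $Q$ commutes with $\X$, and $zUG=G-1$,
\[
 G^*\bigl(\eta Q+|z|^2\X^*\Delta\X\bigr)G=G^*(Q-|z|^2U^*QU)G=QG+G^*Q-Q .
\]
We multiply by $\eta A$, take the trace and average. Using $\E G=1$ and
$\eta\,\E\|G\|_2^2=2Bn$, we find
\begin{equation}\label{balance}
 |\E\tr(\Delta Z)|\le CB\eta\|Q\|\le C\gamma^{-1/4}.
\end{equation}

\step{2. The spin density at a bond.}
For a set $J$ of bonds let $Z^J=\eta Y^JAY^{J*}$ and $T=\Sigma^JW_J$. By
\eqref{close}, the average of $P_JZP_J$ over a common shift of the phases in $J$ is
\[
 S=\sum_{j\ge0}T^jZ^JT^{*j}=Z^J+TST^* .
\]
By \eqref{flux} we have $\pm Z^J\le1-TT^*$, so that $\|S\|\le1$. If $S'$ is obtained
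by replacing $W_J$ with another unitary $W_J'$, it follows that
\begin{equation}\label{S}
 \|S-Z^J\|\le\|\Sigma^J\|^2,\qquad
 \|S-S'\|\le\frac{2\|\Sigma^J\|^2}{1-\|\Sigma^J\|^2}\,\|W_J-W_J'\| .
\end{equation}

For an end $e$ of $b$, let $Z_e(u)$ be the mean of $Z_{ee}$ when $u_b$ is set equal
to $u$. Take $J=\{b,b'\}$ with $b'\ne b$ uniformly random. Given the data of all
other bonds, $Z^J$ is a fixed matrix on four free ports, and the four ends are
attached to these uniformly. Its diagonal blocks therefore have equal means. The
first bound in \eqref{S} and Lemma~\ref{l:return} now give
$\|Z_e(u)-\bar Z\|\le C\delta$. The second bound, with $J=\{b\}$, and the same lemma
give
\[
 \|Z_e(u)-Z_e(1)\|\le C\delta\,\|R(u)-1\| .
\]
Moreover $Z_{b^-}(1)=Z_{b^+}(1)$, since the ends of a bond without rotation are
interchangeable.

In the contribution of $b$ to $\E\tr(\Delta Z)$ we first replace $Z_{b^\pm}(u_b)$ by
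$Z_{b^\pm}(1)$, and then replace this common matrix by $\bar Z$. At the second
replacement the two blocks of $\Delta$ are added, and
\[
 \|2Q-R_b^{-1}QR_b-R_bQR_b^{-1}\|\le2\,\|[R_b,Q]\|\,\|R_b-1\| .
\]
Both errors are thus of second order in the rotation. Since $\cD Q=A$,
\begin{equation}\label{Theta}
 |\E\tr(\Delta Z)-\tr(A\bar Z)|\le C\delta\,\Theta,\qquad
 \Theta=\sum_b\E\,\|[R_b,Q]\|_2\|R_b-1\|_2 .
\end{equation}

\step{3. Summation over the bonds.}
In case (b) the Cauchy--Schwarz inequality gives
$\Theta^2\le g_B\tr(QA)\le g_B/\gamma\le C\gamma$. In case (a) write
$\cD=\sum_kB_k\cD_k$, where $B_k$ bonds have the $k$th law. Then
$\Theta\le C\sum_kB_k\tr(Q\cD_kQ)^{1/2}$. On the hermitian elements of $\fc^\perp$
decompose $\cD_k=\sum_jv_{kj}v_{kj}^T$. Let $\mathsf N$ be the matrix with rows
$v_{kj}^T$ for $B_k>0$, and let $\mathsf M$ be diagonal with the corresponding
entries $B_k$. The numbers $B_kv_{kj}^TQ$ are the components of
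\[
 \mathsf{MN}(\mathsf N^T\mathsf{MN})^{-1}A .
\]
For a fixed $\mathsf N$ of full column rank, the matrix in front of $A$ is bounded
uniformly over all positive diagonal $\mathsf M$ \cite{Stewart}. Only finitely many
$\mathsf N$ occur, so $\Theta\le C$.

In both cases $\delta\Theta\le C\gamma^{-1/4}$. By \eqref{balance} and \eqref{Theta}
the same bound holds for $|\tr(A\bar Z)|$. Averaging over the common phase shift,
\[
 \tr(A\bar Z)=\frac1{2B}\,\E\sum_{\alpha,\alpha'}|\psi_\alpha^*A\psi_{\alpha'}|^2\,
 \mathrm{Re}\,\frac{\eta}{1-|z|^2\ue^{\ui(\theta_\alpha-\theta_{\alpha'})}} .
\]
The last factor is positive, and it exceeds $c$ when
$|\theta_\alpha-\theta_{\alpha'}|\le\eta$. By rotation invariance, the pairs with
$\theta_\alpha\in I$ contribute the fraction $|I|/2\pi$ of the mean. This proves the
proposition. \eprf

\section{Spectral correlations}\label{s:corr}

We now prove Theorem~\ref{main}. The limit is identified by the following result of
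Bourgade and Huang \cite[Theorem 1.5]{BoH}. Let $\sigma$ be a random Nevanlinna
function whose representing measure is a locally finite point configuration. Extend
it by reflection, and suppose that its values have moments of all orders. Let
$\beta>0$ be rational. If
\begin{equation}\label{loop}
 \E\Bigl[\Bigl(1+\sigma(w)^2+\bigl(\tfrac2\beta-1\bigr)\sigma'(w)\Bigr)\Phi
 +\frac2\beta\sum_j\partial_{w_j}\frac{\sigma(w)-\sigma(w_j)}{w-w_j}\,
 \frac{\partial\Phi}{\partial\sigma(w_j)}\Bigr]=0
\end{equation}
for all non-real $w,w_j$ and all finite products $\Phi=\prod_j\sigma(w_j)$, then the
poles of $\sigma$ form the process $\Sine_\beta$.

Suppose first that $\gamma_B\to\infty$. Proposition~\ref{p:relax} restricts to one
copy of each constituent, so we may take all $m_\rho=1$. We condition on an arbitrary
event that depends only on the wiring and the rotations, and whose probability is
bounded below. It suffices to prove that the conditional joint law of the
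$\Xi_{\rho_j}$ converges. Indeed, if \eqref{RMT} failed, we could condition on the
event that its left side is too large, or on the event that it is too small. The
phases remain independent and uniform under the conditioning, and our estimates
persist with larger constants. By Lemma~\ref{l:count} the processes are tight, and
we pass to subsequences freely.

\step{1. Eigenvectors at a random bond.}
In each sector order the $\lambda_\alpha$ by modulus. In a real sector choose
eigenvectors with $\cT\psi_\alpha=\psi_\alpha$. In the other sectors adjoin the
vectors $\cT\psi_\alpha$, so as to obtain an orthonormal family. Keep any fixed
number of these vectors, closed under $\cT$ up to sign, and put
$a_\alpha=\sqrt{2B}\,\psi_\alpha$. The space $\fc$ is spanned by the projections
$1_\rho$ onto the constituents. Proposition~\ref{p:relax} therefore shows that, for
$\psi_\alpha$ in the sector $\rho$,
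\begin{equation}\label{cov}
 \frac1{2B}\sum_ea_\alpha(e)a_{\alpha'}(e)^*\longrightarrow
 \delta_{\alpha\alpha'}\frac{1_\rho}{n_\rho}\quad\text{in probability}.
\end{equation}

Let $e$ be a uniformly random end, belonging to the bond $b$. We check that
$|a_\alpha(e)|^2$ is uniformly integrable. Take $z>0$ with $B\eta=y$, where $y$ is
large and fixed. If $\|\Sigma^b\|\le1/2$, then $P_b(G+G^*-1)P_b\le3$, and so
$|a_\alpha(e)|^2\le Cy$ whenever $|\theta_\alpha|\le\eta$. The complementary event
does not involve $\phi_b$. By \eqref{avg} and Lemma~\ref{l:return}, for fixed $L$,
\[
 \E\sum_{|\lambda_\alpha|\le L}|a_\alpha(e)|^2\,1\{\|\Sigma^b\|>1/2\}\le CL/y .
\]
Thus \eqref{cov} passes to the limit. By Lemma~\ref{l:gauss}, the $a_\alpha(e)$
converge to independent complex Gaussian vectors with covariance $1_\rho/n_\rho$.
They are independent of the limiting spectra and of $(\phi_b,u_b)$. The amplitudes at
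the other end are determined by the eigenvalue equation,
\[
 a_\alpha(\bar e)=\ue^{\ui\phi_b}R_b^{\pm1}\cC^{-1}(\cT a_\alpha)(e)+o(1).
\]

Consider one sector, and write $N=N_\rho$, $\beta=\beta_\rho$ and $k=N/B$. Let
$\Pi_\alpha=NP_b\psi_\alpha\psi_\alpha^*P_b$, summed over the Kramers pair if
$\beta=4$. Let $\ntr$ be the normalized trace on the $2n_\rho$ components of the bond
$b$. In the limit, given the spectra and $(\phi_b,u_b)$, the $\Pi_\alpha$ of all
sectors are independent and have mean $1$. Each is a multiple of an orthogonal
projection with normalized trace $1/k$; for $\beta=4$ this is because the two vectors
of a pair are orthogonal and of equal length on $b$. The multiple involves
$2n_\rho$ real Gaussians if $\beta=1$ and $4n_\rho$ otherwise, and it has the law of
$\chi^2_{\beta k}/\beta$. Hence
\begin{equation}\label{Pi}
 \E\,\Pi_\alpha=1,\qquad \Var(\ntr\Pi_\alpha)=\frac2{\beta k},\qquad
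 \E\,\ntr\Pi_\alpha^2=k+\frac2\beta .
\end{equation}

\step{2. The limit of the resolvent.}
For non-real $w$ let $z=\ue^{2\ui w/N}$, and define
\[
 M(w)=\ui P_b\frac{1+zU_\rho}{1-zU_\rho}P_b=\sum_\alpha\frac{\Pi_\alpha}{\lambda_\alpha-w},
 \qquad \sigma(w)=\sum_\alpha\frac1{\lambda_\alpha-w}.
\]
The sums run symmetrically over the periodic configuration, and $\sigma$ is the mean
of $\ntr M$ over $b$. If $\cN(x)$ is the signed number of points between $0$ and $x$,
then for $\mathrm{Im}\,w>0$
\[
 \sigma(w)=\ui+\int\frac{\cN(x)-x/\pi}{(x-w)^2}\,dx .
\]
By Lemma~\ref{l:count}, $\sigma$ converges with all its moments, and in the limit
$\sigma(\ui y)\to\ui$ in probability as $y\to\infty$. By \eqref{close} and
Lemma~\ref{l:return}, $M(\ui y)$ is close to $\ui$ in probability for large $y$,
uniformly in $B$. By \eqref{avg}, the points with $|\lambda_\alpha|>L$ contribute
$O(1/L)$ in mean to a difference $M(w)-M(w')$. So $M$ converges jointly with
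$\sigma$ and the $\Pi_\alpha$, and its differences are given by the limiting sums.
Letting $w'=\ui y\to\ui\infty$ fixes the additive constant:
\begin{equation}\label{M}
 M(w)=\sigma(w)+\sum_\alpha\frac{\Pi_\alpha-1}{\lambda_\alpha-w}.
\end{equation}
The series has conditionally independent centred terms, and
$\sum_\alpha|\lambda_\alpha-w|^{-2}=\mathrm{Im}\,\sigma(w)/\mathrm{Im}\,w$. It
therefore converges and has moments of all orders.

\step{3. Loop equations and independence.}
For finite $B$, the identity $\partial_{\phi_b}G=\ui GP_b(G-1)$ gives
\[
 \partial_{\phi_b}M=\tfrac12(1+M^2),\qquad
 \partial_{\phi_b}\sigma=\tfrac k2\,\ntr M' .
\]
Let $\Phi$ be a product of values of $\sigma$, multiplied by a positive, smooth and
bounded function, with bounded gradient, of finitely many values of the transforms
of the other sectors. We denote all arguments of $\Phi$ by $\sigma_j(w_j)$, complex
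conjugates included, and use the index $j$ also for the corresponding $k$ and $M$.

Let $\chi$ be a continuous cutoff that equals $1$ if in every sector
$\|\Sigma^b\|\le1/4$ at $w=\ui y$, and vanishes if one of these norms exceeds $1/2$.
It does not depend on $\phi_b$. On its support, Harnack's inequality for $1-\Sigma^b$
bounds all $M_j$ and $M_j'$ on compact subsets of the two half-planes. By
\eqref{close} the cutoff is a function of the $M_j(\ui y)$. We can thus let
$B\to\infty$ in $\E\,\partial_{\phi_b}[\chi\Phi\,\ntr M(w)]=0$. Then we let
$y\to\infty$, using dominated convergence, and obtain
\begin{equation}\label{id1}
 \E\Bigl[(1+\ntr M(w)^2)\Phi+\ntr M(w)\sum_jk_j\,\ntr M_j'(w_j)\,\partial_j\Phi\Bigr]=0 .
\end{equation}
In the same way, invariance under the common phase shift gives
\begin{equation}\label{id2}
 \E\Bigl[k\sigma'(w)\Phi+\sigma(w)\sum_jk_j\sigma_j'(w_j)\,\partial_j\Phi\Bigr]=0 .
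\end{equation}
Given the spectra, \eqref{Pi} and \eqref{M} show that $\ntr M(w)^2$ has mean
$\sigma^2+(k-1+2/\beta)\sigma'$. The conditional covariance of $\ntr M(w)$ and
$\ntr M_j'(w_j)$ vanishes if $j$ belongs to another sector, and otherwise equals
\[
 \frac2{\beta k}\,\partial_{w_j}\frac{\sigma(w)-\sigma(w_j)}{w-w_j}.
\]
When we subtract \eqref{id2} from \eqref{id1}, all derivatives with respect to the
other sectors cancel, and \eqref{loop} remains. It holds for the law weighted by any
of our functions of the other sectors. Under each such weight the limit of
$\Xi_\rho$ is therefore $\Sine_\beta$. So this limit is also independent of the other
sectors, which proves \eqref{RMT}.

\step{4. Necessity of the criterion.}
Suppose that $\gamma_B$ is bounded along a subsequence. We construct a closed
subgroup $H$ and an $S$-matrix $U^0$ with rotations in $H$ that has random matrix
statistics relative to $H$. The commutant $\fc_H$ of $R(H)$ will be strictly larger
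than $\fc$, and the numbers of eigenphases of $U$ and $U^0$ in any arc will satisfy
\begin{equation}\label{near}
 \E|\cN(I)-\cN^0(I)|\le C .
\end{equation}

In case (a) we may assume that each multiplicity $B_k$ is constant or diverges. Let
$H$ be the closed subgroup generated by the supports of the laws with
$B_k\to\infty$, and replace all other rotations by the identity. Then $\fc_H\ne\fc$,
since otherwise $\gamma_B$ would diverge. The gap of $U^0$ relative to $H$ diverges.
Finally, $U-U^0$ has bounded rank, which gives \eqref{near}.

In case (b) the strength $g_B$ is bounded, and we take $H=\{1\}$. Condition on the
rotations and write $R_b=\ue^{v_b}$ with $v_b$ anti-hermitian and
$\|v_b\|\le\frac\pi2\|R_b-1\|$. Exchanging the ends of $b$ changes the sign of $v_b$
and leaves $U^0$ unchanged. We may therefore replace $v_b$ by $\varepsilon_bv_b$,
with independent uniform signs. Let $1-|z|=1/B$, and switch the rotations on one at
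a time. The $b$th step changes $\tr\log(1-zU)$ by $f_b(\varepsilon_b)-f_b(0)$, where
\[
 f_b(t)=\tr\log(1-W_b(t)\Sigma^b)
\]
and $W_b(t)$ carries the rotation $\ue^{tv_b}$. The function $f_b$ depends only on
the earlier signs. With $\Omega=(1-W_b(t)\Sigma^b)^{-1}-1$ we have
\[
 |f_b'|\le C\|v_b\|\,\|\Omega\|,\qquad
 |f_b''|\le C\|v_b\|^2(1+\|\Omega\|^2),\qquad
 \langle\|\Omega\|_2^2\rangle_{\phi_b}\le\frac{2n\|\Sigma^b\|^2}{1-\|\Sigma^b\|^2}.
\]
The terms $\varepsilon_bf_b'(0)$ are orthogonal. Taylor's formula and
Lemma~\ref{l:return} thus give
\[
 \E\,|\tr\log(1-zU)-\tr\log(1-zU^0)|\le C(1+g_B).
\]
The increment of $\pi^{-1}\mathrm{Im}\tr\log(1-|z|\ue^{-\ui\theta}U)$ as $\theta$
crosses $I$ is the average of $\cN(I+x)-\E\cN(I)$ against a Poisson kernel of width
$1/B$. By Lemma~\ref{l:count}, $\E|\cN(I+x)-\cN(I)|\le C(1+B|x|)^{1/2}$. So the
increment differs from $\cN(I)-\E\cN(I)$ by $O(1)$ in mean, and \eqref{near}
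follows.

The centred number of points of $\Sine_\beta$ in an interval of length $L$, divided
by $\sqrt{\log L}$, converges to a normal law of variance $2/(\beta\pi^2)$
\cite{KVV}. Take $|I|=L/B$, and let first $B$ and then $L$ tend to infinity. Counting
multiplicities, Kramers pairs and conjugate sectors, we find that
$(\cN^0-\E\cN^0)/\sqrt{\log L}$ becomes normal with variance
\[
 \frac2{\pi^2}\sum_\rho m_\rho^2=\frac2{\pi^2}\dim\fc_H ,
\]
where the sum runs over the constituents of $R$ restricted to $H$. By \eqref{near}
the same holds for $\cN$. Random matrix statistics for $U$ would give the smaller
variance $2\pi^{-2}\dim\fc$. This completes the proof of Theorem~\ref{main}. \eprf

We note that the last step also describes the failure of the criterion. Below the
threshold, the logarithmic fluctuations of the counting function measure the number
of spin observables that do not relax. In case (b), for irreducible $R^s$, their
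variance exceeds the random matrix value by the factor $(2s+1)^2$.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix: Properties that hold for all spin rotations}

In this appendix the $R_b$ are arbitrary fixed unitary matrices. All statements are
uniform in them, and so remain true for random rotations. The first lemma adapts an
argument of Combes, Germinet and Klein \cite{CGK}.

\begin{lemma}\label{l:count}
For every wiring, the number $\cN$ of eigenphases in an arc $I$ has phase average
$\mu=Bn|I|/\pi$, and $\langle(\cN-\mu)^{2p}\rangle_\phi\le C_p(1+\mu)^p$ for all
$p\ge1$.
\end{lemma}

\prf We have $\cN=\sum_b\tr P_b1_I(U)$. Setting $\phi_b=0$ is a perturbation of rank
at most $2n$, and so changes $\cN$ by at most $4n$. For increasing $f$, \eqref{avg}
therefore gives $\langle\cN f(\cN)\rangle_\phi\le\mu\langle f(\cN+8n)\rangle_\phi$.
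With $f(x)=(x-\mu)^{2p-1}$ this becomes
\[
 \langle(\cN-\mu)^{2p}\rangle_\phi\le
 C_p\,\mu\bigl(1+\langle(\cN-\mu)^{2p-2}\rangle_\phi\bigr),
\]
and the lemma follows by induction. \eprf

\begin{lemma}\label{l:return}
Let $\eta\ge1/B$. For every bond $b$, and a uniformly random bond $b'\ne b$,
\[
 \E\,\frac{\|\Sigma^b\|^2}{1-\|\Sigma^b\|}\le C\delta,\qquad
 \E\|\Sigma^{\{b,b'\}}\|^2\le C\delta .
\]
\end{lemma}

\prf The switching in the second step is a form of the local resampling of
\cite{BHY}.

\step{1. Decoupling.}
Put $F_J=\eta\|GP_J\|_2^2=\eta\|P_JG\|_2^2$ and $\bar F=B^{-1}\sum_bF_b$. Then
$\langle F_b\rangle_{\phi_b}=2n$, and $\bar F$ has bounded moments by
Lemma~\ref{l:count}. Also
\begin{equation}\label{ward}
 \frac1B\sum_{b'}\bigl(\|P_{b'}GP_b\|^2+\|P_bGP_{b'}\|^2\bigr)\le2\delta F_b .
\end{equation}
Every compression of $G$ has real part at least $1/2$, so its inverse has norm at
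most $2$. For disjoint $J,J'$, \eqref{close} thus implies
\begin{equation}\label{dec}
 \|\Sigma^{J\cup J'}-\Sigma^J\oplus\Sigma^{J'}\|\le
 4\bigl(\|P_JGP_{J'}\|+\|P_{J'}GP_J\|\bigr).
\end{equation}
For an end $e$ of $b$ let $r_e$ be the diagonal block of $\Sigma^b$ at $e$, and set
$q=(2B)^{-1}\sum_e\|r_e\|_2^2$. The ends of $b$ and $b'$ are attached uniformly to
the four free ports. So all diagonal blocks of $\Sigma^{\{b,b'\}}$ have the same law,
and so do all off-diagonal blocks. By \eqref{ward} and \eqref{dec},
\begin{equation}\label{red}
 \E\|\Sigma^{\{b,b'\}}\|^2+\E\|\Sigma^b\|^2\le C(\E q+\delta).
\end{equation}

\step{2. Moments of $q$.}
We show that
\begin{equation}\label{q}
 \E q\le C\delta,\qquad \E q^2\le C\delta^{9/8}.
\end{equation}
Choose a port $i$ uniformly. Let $b_i$ be its bond, and $b_j$, $j\ne i$, the bonds at
the other ports of its vertex. For $j\ne i$ choose independent uniform ends $f_j$,
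belonging to bonds $c_j$. Let $J$ be the set of all these bonds. If $|J|=2d-1$, then
for each $j\ne i$ exchange the far end of $b_j$ with $f_j$ and resample the phase of
$b_j$. Otherwise do nothing. The old and the new configuration form an exchangeable
pair, and in this step a prime refers to the new one.

Let $\cE=1$ if $|J|<2d-1$, and otherwise
\[
 \cE=\sum_j\bigl(\|P_{c_j}GP_{J\setminus c_j}\|^2+\|P_{J\setminus c_j}GP_{c_j}\|^2\bigr).
\]
Let $\Lambda$ be $1+\bar F$ plus the number of loops, so that $\E\Lambda^2\le C$.
Averaged over $i$ and the $f_j$, the quantities $\cE$ and $F_J$ are at most
$C\delta\Lambda$ and $C\Lambda$. We have $G'-G=G'P_J(W'W^{-1}-1)P_J(G-1)$, and
$W_b\Sigma^b$ is a Lipschitz function of $P_bGP_b$. Summing over $b$ with the
Cauchy--Schwarz inequality gives
\begin{equation}\label{dq}
 |q-q'|\le C\delta\,(1+F_J)^{1/2}(1+F_J')^{1/2}.
\end{equation}

We now compute $r_i'$ when $|J|=2d-1$. By \eqref{dec}, opening the $c_j$ changes it
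by $O(\sqrt{\cE'})$. After this has been done it equals
\[
 z^2X_{i\,\cdot}\,\mathsf Y(1-z\hat X\mathsf Y)^{-1}X_{\cdot\,i}.
\]
Here $\hat X$ is $X$ without its $i$th row and column. The matrix $\mathsf Y$ is the
block of $\Sigma^J$ at the old ports of the $f_j$, multiplied on both sides by the
propagators of the $b_j$. By \eqref{dec}, up to $O(\sqrt\cE)$ it is block diagonal
with blocks $\ue^{2\ui\phi_j'}\tilde r_j$, where $\tilde r_j$ is a unitary conjugate
of $r_{f_j}$ and $\phi'_j$ is the new phase of $b_j$.

Let $\mathsf Y_0$ consist of the largest diagonal block of $\mathsf Y$ alone. Since
$X_{jj}=0$, we have $\mathsf Y_0\hat X\mathsf Y_0=0$. It follows that
$\mathsf Y(1-z\hat X\mathsf Y)^{-1}-\mathsf Y
=O(\|\mathsf Y\|\,\|\mathsf Y-\mathsf Y_0\|)$ when $\|\mathsf Y-\mathsf Y_0\|\le1/4$.
Hence
\begin{equation}\label{rec}
 \Bigl\|r_i'-z^2\sum_{j\ne i}X_{ij}^2\ue^{2\ui\phi_j'}\tilde r_j\Bigr\|_2\le
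 C\Bigl(\sum_{j\ne j'}\|r_{f_j}\|\,\|r_{f_{j'}}\|+\sqrt\cE+\sqrt{\cE'}\Bigr).
\end{equation}
In the remaining cases the right side is bounded below, and \eqref{rec} is trivial.

The terms of the sum on the left are orthogonal in the new phases, and
$\kappa=\max_i\sum_j|X_{ij}|^4<1$ by \eqref{X}. Let $w\ge0$ be a Lipschitz function
supported in $[0,2a]$. From $\E[w(q)q]=\E[w(q')\|r_i'\|_2^2]$ and \eqref{rec},
\[
 \E[w(q)q]\le\sqrt\kappa\,\E[w(q)q]+C\E[w(q)q^2]+C\delta\,\E[w(q)\Lambda]
 +C\E|w(q)-w(q')| .
\]
For a small fixed $a$ the first two terms on the right are absorbed by the left side.

First take $w=w_0$, where $w_0=1$ on $[0,a]$. Then \eqref{dq} gives
$\E[q\,1\{q\le a\}]\le C\delta$. Now $q$ vanishes at $z=0$, and by Cauchy's estimate
it is Lipschitz in $\log(1-|z|)$ along a radius. If $q(z)>a$, then $q\in[a/2,a]$ at
some point of a fixed geometric grid between $0$ and $z$. Summing over the grid gives
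$\PP(q>a)\le C\delta$, which proves the first bound in \eqref{q}.

Next take $w=q^2w_0$. By the first bound, $\E[q^2\Lambda]\le C\delta^{1/2}$. By
exchangeability and \eqref{dq},
\[
 \E|w(q)-w(q')|\le C\E[q\,|q-q'|]\le C\delta\,\E[q^2\Lambda]^{1/2}\le C\delta^{5/4}.
\]
The same grid argument now gives $\E q^3\le C\delta^{5/4}$, and
$(\E q^2)^2\le\E q\,\E q^3$ completes the proof of \eqref{q}.

\step{3. Almost lossless returns.}
We claim that for some $c_0>0$
\begin{equation}\label{tail}
 \PP(\|\Sigma^b\|>1-c_0)\le C(\delta^{9/8}+1/B).
\end{equation}
We may assume that $\delta$ is small. Call the two vertices of $b$ and their
neighbours inner. With probability $1-O(1/B)$ they form a tree with $2d$ vertices,
from which $2(d-1)^2$ outer bonds lead to the rest of the graph. Let $\Sigma$ be the
scattering matrix of the rest at its free ports. Call such a port active if a block
of $\Sigma$ in its row or column has norm larger than $c_1$.

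For small $c_0$ and $c_1$, the inequality $\|\Sigma^b\|>1-c_0$ forces three ports to
be active. If not, let $c_0,c_1\to0$ along counterexamples, and choose unit vectors
$v$ with $\|\Sigma^bv\|\to1$. The restriction of $G^bv$ to the inner vertices has
norm at least $1$, and we normalize it. By \eqref{flux}, $|z|\to1$ and the flux lost
in the rest tends to zero. So at inactive ports the amplitudes in both directions
tend to zero. The limit is a non-zero wave on the inner tree that uses at most two
outer bonds. But by \eqref{three} a wave uses at least three bonds at every vertex
where it does not vanish, and hence at least three outer bonds.

The rest of the graph is wired uniformly. Condition on the bonds that meet inner
vertices, except for half of the outer ones. Then $\Sigma$ has the law of $\Sigma^J$
in a model with $B-d^2$ bonds, where $J$ is a uniformly random set of $(d-1)^2$
bonds. We work in this model. Call a bond marked if $\|r_e\|>c_1/2$ at one of its
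ends. Call two bonds $c,c'\in J$ linked if $\|P_cGP_{c'}\|+\|P_{c'}GP_c\|>c_2$, where
$c_2$ is small compared with $c_1$.

Suppose that three ports are active. The ends of $J$ are attached uniformly to the
free ports. So with conditional probability bounded below, the three ports lie on
different bonds, and none of three chosen large blocks joins the two ends of one
bond. By \eqref{dec} each of the three bonds is then marked or linked, and $J$
contains at least two marks or links.

Given the graph, a random bond is marked with probability at most $Cq$. By
\eqref{ward} it is linked to a given bond $c$ with probability at most
$C\min(1,\delta F_c)$. Two marks or links on disjoint bonds therefore have
probability at most $C\E(q+\delta\bar F)^2$. For two that share a bond $c$, note that
$F_c\le C$ unless $\|\Sigma^c\|>c_1/2$. Their probability is at most
\[
 C\,\E\bigl[\delta F_c\,(\delta+1\{\|\Sigma^c\|>c_1/2\})\bigr]\le C\delta^2 ,
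\]
where we averaged over $\phi_c$ first and then used \eqref{red} and \eqref{q}.
Together with \eqref{q} this proves \eqref{tail}.

\step{4. Summation over scales.}
Let $z'$ lie on the radius through $z$, with $1-|z'|=2^j(1-|z|)\le1$. For unit vectors
$v,v'$ the function $1-\mathrm{Re}\,v^*\Sigma^bv'$ is positive and harmonic, so
Harnack's inequality gives
\[
 1-\|\Sigma^b(z)\|\ge2^{-j-1}\bigl(1-\|\Sigma^b(z')\|\bigr).
\]
Also $1-\|\Sigma^b(z)\|\ge1-|z|$. Applying \eqref{tail} at the points $z'$, we find
\[
 \E\,\frac{1\{\|\Sigma^b\|>1-c_0\}}{1-\|\Sigma^b\|}\le
 C\sum_{2^j\le2/\eta}2^j\bigl((2^{-j}\delta)^{9/8}+1/B\bigr)\le C\delta .
\]
With \eqref{red} and \eqref{q} this proves the lemma. \eprf

The last lemma is an analogue of the theorem of Backhausz and Szegedy \cite{BS}. As
in \cite{HHW}, we smooth with Gaussian noise built from the resolvent. We write $h$
for differential entropy, $D$ for relative entropy and $\mathrm I$ for mutual
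information; see \cite{CT} for their standard properties.

\begin{lemma}\label{l:gauss}
Choose measurably a fixed number of normalized eigenvectors whose eigenphases tend to
zero in probability. Multiply them by $\sqrt{2B}$ and collect them into a function
$a$ on the ports, with values in $\kz^m$. For $e=b^\mp$ put
\[
 x(e)=(a(e),(\X a)(e)),\qquad \ell(e)=(\phi_b,R_b^{\pm1}).
\]
Then every limit in distribution of the empirical law of $(x(e),\ell(e))$ is almost
surely a product measure. Its first factor is Gaussian and invariant under
$(a,\tilde a)\mapsto(\ue^{\ui t}a,\ue^{-\ui t}\tilde a)$.
\end{lemma}

\prf For $\ell=(\phi,\mathsf R)$ let
$T_\ell(a,\tilde a)=(\ue^{\ui\phi}\mathsf R\tilde a,\ue^{-\ui\phi}\mathsf Ra)$. The
equation $Ua=a$ is equivalent to $x(\bar e)=T_{\ell(e)}x(e)$ for all $e$. Second
moments are bounded, so we may assume that all empirical laws below converge jointly
in distribution.

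\step{1. Smoothing.}
Fix $0<\epsilon<1$ and let
\[
 \hat a=a+\sqrt\epsilon\,G(\sqrt{1-\epsilon}\,)\,\zeta ,
\]
where $\zeta$ is an independent standard complex Gaussian function on the ports. Let
$\omega$ denote the wiring and the phases. Since $\langle\log|\det G|\rangle_\phi=0$,
\begin{equation}\label{h0}
 h(\hat a\,|\,\omega)=2Bm\log(\pi\ue\epsilon).
\end{equation}
The noise has covariance $G+G^*-1$. There is no back-scattering and there are few
short cycles, so the block of this matrix at most vertices tends to the identity. By
the Gaussian Poincar\'e inequality, empirical averages of Lipschitz functions of
$\hat a$ have variance $O(1/(\epsilon B))$ given $\omega$.

It follows that the limiting empirical law $\nu$ of $\hat a$ at a vertex is that of
$a$ convolved with the standard Gaussian. The same holds for the law of
$(\hat x,\ell)$ at an end, where $\hat x$ is formed from $\hat a$. Neither law depends
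on $\epsilon$. Let $\nu_i$ be the image of $\nu$ under
$\pi_i:a\mapsto(a_i,(Xa)_i)$. Then $\hat x$ has the law $\bar\nu=d^{-1}\sum_i\nu_i$.
Finally,
\begin{equation}\label{mis}
 \E\|\hat a-U\hat a\|^2\le2Bm\,(\sqrt\epsilon+\epsilon+o(1))^2 .
\end{equation}

\step{2. An entropy inequality.}
We use the method of types. Consider the empirical law $p$ of $L$ items,
coarse-grained by a finite partition. Suppose that under a reference measure
$\mathbb Q$ each value of $p$ has probability at most
$(L+1)^C\ue^{-LD(p\|p_0)}$. Then $\ue^{LD(p\|p_0)}$ has polynomially bounded mean
under $\mathbb Q$, and the Donsker--Varadhan inequality gives
\[
 D(\PP\|\mathbb Q)\ge L\,\E D(p\|p_0)-O(\log L).
\]
On letting $L\to\infty$ and refining the partition, we see that
$\liminf D(\PP\|\mathbb Q)/L$ is at least the mean relative entropy of the limiting
laws.

Apply this first to the $V$ vertices. Under $\mathbb Q$ let their values be
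independent, with density proportional to $(1+|a|^2)^{-md-1}$. The logarithm of this
density is uniformly integrable with respect to our empirical laws, and so
\begin{equation}\label{h1}
 \limsup h(\hat a)/V\le\E h(\nu).
\end{equation}

Apply it next to the $B$ bonds, with $\mathbb Q$ the law under which $\hat a$ and
$\omega$ are independent. Given $\hat a$, the cells at the ends are then distributed
like independent samples conditioned on their frequencies. The same is true of the
cells of the rotations, taken in random order. The conditioning costs only a
polynomial factor, so the hypothesis holds with $p_0$ the product of the empirical
law of $\hat x$, taken twice, and the law of the labels. Symmetrizing over the two
ends can only decrease the relative entropy. With $\hat x'$ the value at the opposite
end, we obtain
\[
 \liminf\mathrm I(\hat a;\omega)/B\ge
 \E\bigl[\mathrm I(\hat x;\ell)+\mathrm I(\hat x';(\hat x,\ell))\bigr],
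\]
the informations on the right being those of the limiting empirical law. The last of
them is at least $h(\bar\nu)-h(\hat x'-T_\ell\hat x)$. By \eqref{mis} and the maximal
entropy of Gaussians,
\[
 \E h(\hat x'-T_\ell\hat x)\le2m\log\bigl(\pi\ue\epsilon(1+\sqrt\epsilon)^2\bigr).
\]
We insert these bounds, \eqref{h0} and \eqref{h1} into
$h(\hat a)=h(\hat a|\omega)+\mathrm I(\hat a;\omega)$. The terms in $\log\epsilon$
cancel, and $\epsilon\to0$ gives
\begin{equation}\label{ent}
 \E\bigl[\tfrac2d\,h(\nu)-h(\bar\nu)-\mathrm I(\hat x;\ell)\bigr]\ge0 .
\end{equation}

\step{3. The case of equality.}
We use the heat flow proof of entropy subadditivity, see \cite{CC}. Since $X_{ii}=0$,
the maps $p_i=\pi_i^*\pi_i$ are orthogonal projections with $\sum_ip_i=2$. Let $f_t$
be the density of $\nu$ after heat flow for a time $t$, and put
\[
 \varphi(t)=\tfrac12\sum_ih(\pi_if_t)-h(f_t).
\]
Then $\varphi(t)\to0$ as $t\to\infty$, because the dimensions balance. The score of
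$\pi_if_t$ is the conditional mean of $\pi_i\nabla\log f_t$ given $\pi_ia$. By de
Bruijn's identity, therefore, $\varphi'\le0$. Equality holds only if each
$\pi_i\nabla\log f_t$ is a function of $\pi_ia$. In particular
\[
 \tfrac2d\,h(\nu)\le\tfrac1d\sum_ih(\nu_i)\le h(\bar\nu).
\]
Comparison with \eqref{ent} shows that almost surely $\varphi\equiv0$, all $\nu_i$
coincide, and $\hat x$ is independent of $\ell$.

The Hessian of $\log f_t$ now commutes with every $p_i$. Hence the third derivative
$\mathsf T$ of $\log f_t$ is a symmetric real trilinear form in which $p_i$ may be
moved from any argument to any other. This gives
\[
 \mathsf T(p_ip_jv,v',v'')=\mathsf T(v,p_iv',p_jv'')=\mathsf T(p_jp_iv,v',v'').
\]
The kernel of $\mathsf T$ is thus invariant under the $p_i$ and contains the ranges
of their commutators. On its orthogonal complement the $p_i$ commute. A common
eigenvector there would be annihilated by all but two of the $p_i$, contrary to
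\eqref{three}. So $\mathsf T=0$, and $f_t$ is Gaussian.

Dividing characteristic functions, we conclude that the limiting $x$ is Gaussian and
independent of $\ell$. Its value at the opposite end is $T_\ell x$, and by symmetry
this has the same law and is also independent of $\ell$. Almost every $T_\ell$
therefore preserves the law of $x$. The phase in $\ell$ is uniform and independent of
the rotation, and
\[
 T_{(\phi+t,\mathsf R)}T_{(\phi,\mathsf R)}^{-1}(a,\tilde a)
 =(\ue^{\ui t}a,\ue^{-\ui t}\tilde a).
\]
This gives the stated invariance. \eprf

\end{document}
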